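\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\textsc{Theorem}}[section]
\newtheorem{thm}{\textsc{Theorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{deligne}{\textsc{Theorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newenvironment{pf}{\noindent Proof\par\noindent\ignorespaces}{\par\nobreak\hfill$\blacklozenge$\par\medskip}
\newcommand{\C}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\md}{\text{-mod}}
\newcommand{\Gb}{\overline{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lp}{Lp}
\DeclareMathOperator{\Ouv}{Ouv}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{Rep}
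\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\colim}{colim}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Relative Zariski Open Objects in Finitary Contexts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{secnumdepth}{-1}

\section{Abstract}
{\footnotesize The relative scheme theory of To\"en and Vaqui\'e \cite{TV} rests on a Zariski topology defined by flat epimorphisms of commutative monoids. Marty \cite{M} described this topology by prime ideals when the base category is regular and its unit is a compact projective generator. This article classifies Zariski open subobjects over any locally finitely presentable monoidal base. The affine ones are the ideal transforms in which the ideal becomes trivial, and the points of the Zariski space are explicit classes of prime ideals. We deduce a necessary and sufficient condition for Marty's description to hold. It is satisfied whenever invertible objects generate, and we determine all the tensor categories over an algebraically closed field of characteristic zero which satisfy it.\par}

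\tableofcontents

\section{Introduction}
Let $(\C,\otimes,1)$ be a closed symmetric monoidal category. In \cite{TV}, To\"en and Vaqui\'e build schemes over $\C$ by gluing commutative monoids along finitely presented flat epimorphisms. Each commutative monoid $A$ thus has a locale $\Ouv(\Spec A)$ of Zariski open subobjects. It also has a space $\Lp(A)$ of prime ideals, whose open subsets are the sets $D(q)=\{p : q\not\subset p\}$. This article compares the two.

The basic result is due to Marty \cite{M}. He proves that the localizations $A_f$, for $f\in A_0:=\Hom(1,A)$, form a basis of $\Ouv(\Spec A)$, and that this locale is the locale of $\Lp(A)$. His \emph{relative contexts} satisfy three hypotheses:
\begin{itemize}
\item[(a)] $\C$ is locally finitely presentable, and its finitely presented objects contain $1$ and are stable under $\otimes$;
\item[(b)] $\C$ is regular;
\item[(c)] $\Hom(1,-)$ preserves regular epimorphisms.
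\end{itemize}
The two theorems are proved for \emph{strong} relative contexts, where moreover
\begin{itemize}
\item[(d)] $\Hom(1,-)$ reflects isomorphisms.
\end{itemize}
The case of sets was studied again by Vezzani \cite{V}. Coulembier \cite[\S3.1]{C} showed that the $A_f$ generate the Zariski topology over a tensor category, under the hypothesis that the $D(f)$ form a basis of every $\Lp(A)$. The space $\Lp(A)$ itself has been studied much more generally, see \cite[\S4.2]{Br1} and \cite{LZ}.

We keep only (a), and call such a category a \emph{finitary context}. Flatness is taken in the enriched sense of \cite{M}; it agrees with the flatness of \cite{TV} when dualizable objects generate. A quasi-compact open subset $U=D(q)$ of $\Lp(A)$ has an algebra of functions $A_U$, given by an explicit sequential colimit (Definition \ref{def-affine}). We say that $U$ is \emph{affine} if $qA_U=A_U$.

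\begin{thm}[\ref{affine}]
Let $A$ be a commutative monoid in a finitary context. The map $U\mapsto\Spec A_U$ is a bijection from the affine open subsets of $\Lp(A)$ to the affine Zariski open subobjects of $\Spec A$.
\end{thm}

\begin{thm}[\ref{space}]
The poset $\Ouv(\Spec A)$ is isomorphic to the poset of unions of affine open subsets of $\Lp(A)$. It is the locale of a spectral space $Z(A)$. The points of $Z(A)$ are the prime ideals of $A$, two of them being identified when they lie in the same affine open subsets.
\end{thm}

The surjection $\Lp(A)\to Z(A)$ need not be injective, even under (a), (b) and (c) (Example \ref{sl2}). Say that $\C$ has property $(P)$ if it is a homeomorphism for every $A$, and property $(P_0)$ if, in addition, the $A_f$ always form a basis. Thus Marty's theorems say that strong relative contexts have $(P_0)$. Let $\m_k$ be the ideal generated by an object $k$ in the free commutative monoid $\Sym(k)$.

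\begin{thm}[\ref{criterion}, \ref{invertible}]
Let $\mathcal G$ be a generating set of finitely presented objects of a finitary context $\C$.
\begin{enumerate}
\item $\C$ has $(P)$ if and only if $D(\m_k)$ is a union of affine open subsets for every $k\in\mathcal G$. This holds if $\mathcal G$ consists of invertible objects.
\item $\C$ has $(P_0)$ if and only if, for every $k\in\mathcal G$, a power of $\m_k$ lies in the ideal generated by $\Hom(1,\m_k)$. This holds if the unit generates.
\end{enumerate}
\end{thm}

So (b) and (c) can be removed from Marty's theorems, and (d) can be replaced by a necessary and sufficient condition. In characteristic zero these conditions can be solved for tensor categories. The notation is recalled in the appendix.

\begin{thm}[\ref{tensor}]
Let $\mathcal T$ be a tensor category over an algebraically closed field of characteristic zero. Then $\Ind\mathcal T$ has $(P)$ if and only if every finitely generated tensor subcategory of $\mathcal T$ is of the form $\Rep(G,z)$, where $G$ is an algebraic supergroup and the identity component of $G_{\mathrm{red}}$ is a central torus of $G_{\mathrm{red}}$. It has $(P_0)$ if and only if these subcategories are of the form $\Rep(G,z)$ with $G$ a finite group.
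\end{thm}

In positive characteristic we decide $(P)$ only for the categories $\Rep(G,z)$, where the answer is the same.

Several ideas are borrowed. In a relative context, Marty \cite[\S3.1]{M} already attaches an ideal of finite type to a Zariski open morphism through its Gabriel filter, and proves a covering theorem. We follow this plan, with a direct argument (Lemma \ref{recognition}) in place of the theorem of Borceux and Quinteiro \cite{BQ}; no result of \cite{M} is used. Idals and the localization at an idal are due to Brandenburg \cite{Br2}. For noetherian rings, $A_U$ is the ideal transform and $qA_U=A_U$ is a classical affineness criterion \cite[Ch.~6]{BS}. The proof of Theorem 4 uses Deligne's theorem and his method of splitting off copies of the unit after base change \cite{De}; the additional input is a bound on their number, obtained from an affine covering.

\section{Preliminaries}
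From now on $\C$ is a finitary context and $\C_0$ is its subcategory of finitely presented objects. A set of objects is \emph{generating} if the functors which they corepresent jointly reflect isomorphisms. Unit and associativity constraints are omitted.

We use the following standard facts (\cite[Ch.~1]{AR}, \cite{K2}). A locally finitely presentable category is complete, cocomplete and well-powered, and its filtered colimits commute with finite limits. Every morphism in it is a strong epimorphism followed by a monomorphism, and the middle object is called the \emph{image}. A complete and cocomplete category with a generating set of finitely presented objects is locally finitely presentable, and its finitely presented objects form the closure of this set under finite colimits.

Strong epimorphisms are stable under composition and colimits. They are preserved by left adjoints, in particular by the functors $X\otimes-$. Write $[-,-]$ for the internal Hom. For $k\in\C_0$, the functor $[k,-]$ commutes with filtered colimits, because $\Hom(k',[k,-])=\Hom(k'\otimes k,-)$. Dualizable objects are finitely presented, because $1$ is.

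Let $A$ be a commutative monoid. The free $A$-modules on objects of $\C_0$ form a generating set stable under $\otimes_A$, so $A\md$ is a finitary context. All algebras are commutative. For an $A$-algebra $R$, restriction $R\md\to A\md$ is conservative and preserves limits and colimits. It also preserves images, because $R\otimes_A-$ preserves strong epimorphisms. Filtered colimits of algebras are computed in $A\md$.

A morphism $A\to B$ of commutative monoids is an epimorphism if and only if $B\to B\otimes_AB$ is invertible. In that case $B\md$ is the full subcategory of $A$-modules $M$ for which $M\to M\otimes_AB$ is invertible. An $A$-algebra then receives a morphism from $B$, necessarily unique, if and only if it lies in $B\md$.

Until the end of Section \ref{sec-class}, $A$ is fixed. The words module and algebra, and the symbols $\otimes$, $[-,-]$ and $\Hom$, refer to $A\md$. In particular $A_0=\Hom(A,A)$.

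\setcounter{secnumdepth}{2}
\section{Algebraic Structures}

\subsection{Ideals and Prime Ideals}
\begin{definition}
An \emph{ideal} is a subobject of $A$ in $A\md$. The image of a morphism $f:K\to A$ is denoted $(f)$.
\begin{list}{$\triangleright$}{}
\item An ideal is \emph{of finite type} if it is of the form $(f)$ with $K$ finitely presented.
\item The sum $\sum q_i$ is the image of $\coprod q_i\to A$; the empty sum is denoted $0$. The product $qr$ is the image of $q\otimes r\to A$. For an algebra $R$, the ideal $qR$ of $R$ is the image of $q\otimes R\to R$.
\item An ideal $p\neq A$ is \emph{prime} if $qr\subset p$ implies $q\subset p$ or $r\subset p$.
\end{list}
\end{definition}

Tensor products preserve coproducts and strong epimorphisms. Hence $(f)(g)=(f\otimes g)$ and $(f)R=(f\otimes R)$, products distribute over sums, and $q\mapsto qR$ preserves sums and products. The ideals of finite type include $A$ and are stable under finite sums and products. Every ideal is a directed sum of ideals of finite type. A directed sum is a filtered colimit, so an ideal of finite type contained in a directed sum is contained in one of its terms.

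The sets $D(q)$ satisfy $D(\sum q_i)=\bigcup D(q_i)$ and $D(qr)=D(q)\cap D(r)$. They form a $T_0$ topology on the set $\Lp(A)$ of prime ideals. We write $D(f)$ for $D((f))$. The next lemma is Krull's argument; compare \cite{BKS} and \cite{LZ}.

\begin{lemma}\label{krull}
\begin{enumerate}
\item Let $S$ be a set of ideals of finite type which contains $A$ and is stable under products. An ideal $r$ containing no member of $S$ lies in a prime ideal containing no member of $S$.
\item If $q$ is of finite type, then $D(q)\subset D(r)$ if and only if $q^n\subset r$ for some $n\geq1$.
\item The quasi-compact open subsets of $\Lp(A)$ are the $D(q)$ with $q$ of finite type.
\end{enumerate}
\end{lemma}
\begin{pf}
By Zorn's lemma there is an ideal $p\supset r$ which is maximal among those containing no member of $S$. If $a,b\not\subset p$, then $p+a$ and $p+b$ contain members $s$ and $s'$ of $S$. So $ss'\subset p+ab$, and $ab\not\subset p$. This proves i. For ii, apply i to the powers of $q$. For iii, write any sum of ideals as a directed sum of ideals of finite type and apply ii.
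\end{pf}

It follows that, for $U=D(q)$ and an algebra $R$, the open subset $U_R:=D(qR)$ of $\Lp(R)$ and the condition $qR=R$ depend only on $U$. The map $U\mapsto U_R$ preserves unions.

\subsection{Localizations}
\begin{definition}(cf.\ \cite{Br2})
An \emph{idal} in a symmetric monoidal category is a morphism $e$ from an object $K$ to the unit such that $e\otimes K=K\otimes e$ as morphisms $K\otimes K\to K$. A \emph{presentation} of an ideal $q$ is an idal $e:K\to A$ with image $q$ and $K$ finitely presented.
\end{definition}

The inclusion of an ideal is an idal. Every ideal $(f)$ of finite type has a presentation \cite[\S1]{Br2}. Indeed, if $f:K'\to A$ with $K'$ finitely presented, let $\pi:K'\to K$ be the coequalizer of $f\otimes K'$ and $K'\otimes f$. Then $f=e\pi$, and $e$ is an idal because $\pi\otimes\pi$ is an epimorphism.

The following lemma is proved for regular epimorphisms in \cite[\S2]{Br2}. Since $\C$ is not assumed regular, we need it for strong ones.

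\begin{lemma}\label{idal}
In a closed symmetric monoidal category, an idal which is a strong epimorphism is an isomorphism.
\end{lemma}
\begin{pf}
Let $e$ be the idal and $K$ its source. For any $u:Y\to K$,
\[u\circ(Y\otimes e)=(K\otimes e)\circ(u\otimes K)=(e\otimes K)\circ(u\otimes K)=(eu)\otimes K.\]
As $Y\otimes e$ is an epimorphism, $eu$ determines $u$. So the strong epimorphism $e$ is a monomorphism.
\end{pf}

Let $e:K\to A$ be a presentation of $q$. Put $T=[K,-]$, and let $\eta:\mathrm{Id}\to T$ be induced by $e$. A module $M$ is \emph{local} if $\eta_M$ is invertible. Define
\[LM:=\colim\big(M\to[K,M]\to[K^{\otimes2},M]\to\cdots\big).\]

\begin{proposition}\label{local}
\begin{enumerate}
\item The morphism $M\to LM$ is a reflection onto the local modules. The endofunctor $L$ commutes with finite limits, and with $[K',-]$ for $K'$ finitely presented. Local modules are stable under filtered colimits, and under $[Y,-]$ for every module $Y$.
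\item The morphisms inverted by $L$ are stable under $Y\otimes-$. The local modules form a closed symmetric monoidal category $\mathcal L$, and $L:A\md\to\mathcal L$ is symmetric monoidal. The module $LA$ is an algebra, every local module is an $LA$-module, and $LA$ has a unique morphism to each local algebra.
\item Let $g:X\to A$ be an idal with image $r$. Then $Lg$ is invertible if and only if $D(q)\subset D(r)$. In that case $N\to[X,N]$ is invertible for every local $N$.
\item If $R$ is an algebra with $qR=R$, then every $R$-module is local.
\end{enumerate}
\end{proposition}
\begin{pf}
i. This is Kelly's construction for a well-pointed endofunctor \cite{K1}. The idal identity says that $T\eta=\eta T$. As $T$ commutes with filtered colimits, $\eta_{LM}$ is induced by the shift of the sequence defining $LM$, so it is invertible. If $N$ is local, the map $\Hom(TM,N)\to\Hom(M,N)$ has the inverse $u\mapsto\eta_N^{-1}\circ Tu$. Hence $\Hom(LM,N)=\Hom(M,N)$. The other assertions hold because $T$ commutes with limits, filtered colimits and $[Y,-]$, while filtered colimits commute with finite limits and with $[K',-]$.

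ii. A morphism $u$ is inverted by $L$ if and only if $\Hom(u,N)$ is bijective for all local $N$. The first assertion follows from $\Hom(Y\otimes u,N)=\Hom(u,[Y,N])$. The second is Day's reflection theorem \cite{Da}, which applies to any reflective subcategory stable under the functors $[Y,-]$. The inclusion of $\mathcal L$ is then lax monoidal, so the unit $LA$ of $\mathcal L$ is an algebra which acts on all local modules. If $R$ is a local algebra, $A\to R$ extends uniquely to a module morphism $LA\to R$. It is multiplicative because $L$ inverts $A\to LA\otimes LA$.

iii. The functor $L$ inverts $e$, hence every $e^{\otimes n}$. If $q^n\subset r$, the isomorphism $L(e^{\otimes n})$ factors through the monomorphism $Lr\to LA$, which is therefore invertible. As $L:A\md\to\mathcal L$ is a monoidal left adjoint, $Lg$ is then an idal and a strong epimorphism in $\mathcal L$. It is invertible by Lemma \ref{idal}.

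Conversely, if $Lg$ is invertible, so is the monomorphism $Lr\to LA$. Now $\Hom(A,LM)=\colim_n\Hom(K^{\otimes n},M)$. Lifting the class of $\mathrm{id}_A$ to $Lr$ shows that some $e^{\otimes n}$ factors through $r$, that is, $q^n\subset r$. The last assertion holds because $L$ inverts every $Y\otimes g$.

iv. By Lemma \ref{idal} in $R\md$, the morphism $e\otimes R$ is invertible. For an $R$-module $M$ we get $[K,M]=[K\otimes R,M]_R=M$.
\end{pf}

By iii, a module which is local for a presentation of $q$ is local for every presentation of an ideal $q'$ with $D(q)\subset D(q')$. In particular the local modules depend only on $D(q)$.

\begin{definition}\label{def-affine}
Let $U=D(q)$ with $q$ of finite type, and let $K\to A$ be a presentation of $q$. The local modules are called \emph{$U$-local}, and the reflection is denoted $L_U$. We put
\[A_U:=L_UA=\colim_n[K^{\otimes n},A].\]
The quasi-compact open subset $U$ is \emph{affine} if $qA_U=A_U$.
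\end{definition}

For $U\subset U'$ the algebra $A_U$ is $U'$-local, so there is a unique algebra morphism $A_{U'}\to A_U$.

\begin{lemma}\label{stable}
\begin{enumerate}
\item Affine open subsets include $\Lp(A)$ and are stable under finite intersections.
\item If $U$ is affine and $R$ is an algebra, then $U_R$ is affine.
\item If $\ell$ is an invertible module and $f:\ell\to A$ is a morphism, then $D(f)$ is affine.
\end{enumerate}
\end{lemma}
\begin{pf}
i. The first assertion is clear. If $U=D(q)$ and $U'=D(q')$ are affine, then $A_{U\cap U'}$ is an algebra over $A_U$ and over $A_{U'}$. So $q$ and $q'$, and hence $qq'$, generate its unit ideal.

ii. If $e$ presents $q$, then $e\otimes R$ presents $qR$. So $R_{U_R}$ is $U$-local as an $A$-module. It is therefore an $A_U$-algebra, and $q$ generates its unit ideal.

iii. Let $U=D(f)$ and $h=L_Uf$. By Proposition \ref{local}.iii applied to the ideal $(f)$, the morphism $h$ is a strong epimorphism in $\mathcal L$. As $L_U\ell$ is invertible, the symmetry of its tensor square is multiplication by an endomorphism $\epsilon$ of the unit. Naturality gives $\epsilon\circ(h\otimes h)=h\otimes h$, so $\epsilon=1$. Thus $h$ is an idal, and it is invertible by Lemma \ref{idal}. Finally $\ell\otimes A_U=[\ell^{-1},A_U]$ is local, so $h$ is identified with $f\otimes A_U$. Hence $(f)A_U=A_U$.
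\end{pf}

We write $A_f$ for $A_{D(f)}$. For $f\in A_0$ this is the usual localization, since $f$ is itself a presentation of $(f)$.

\subsection{Zariski Open Objects}
\begin{definition}(cf.\ \cite[\S2]{TV}, \cite[\S1.4]{M}) Let $B$ be an algebra.
\begin{enumerate}
\item $B$ is \emph{flat} if $-\otimes B$ commutes with finite limits. It is \emph{$\C$-flat} if this functor also commutes with exponentiation by objects of $\C_0$.
\item $A\to B$ is a \emph{formal Zariski open morphism} if it is a $\C$-flat epimorphism. It is a \emph{Zariski open morphism} if moreover $B$ is a finitely presented algebra. Then $\Spec B$ is an \emph{affine Zariski open subobject} of $\Spec A$.
\item A family of Zariski open morphisms $A\to B_i$ is a \emph{covering} if finitely many of the functors $-\otimes B_i$ are jointly conservative.
\item A \emph{Zariski open subobject} of $\Spec A$ is a union of affine ones, taken in the category of sheaves for these coverings. They form the poset $\Ouv(\Spec A)$.
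\end{enumerate}
\end{definition}

\begin{lemma}\label{flat}
A flat algebra $B$ is $\C$-flat if and only if the canonical morphism
\[[K,M]\otimes B\to[K,M\otimes B]\]
is invertible for all modules $M$ and all finitely presented modules $K$. If $\C$ has a generating set of dualizable objects, every flat algebra is $\C$-flat.
\end{lemma}
\begin{pf}
Consider the class of modules $K$ for which this morphism is invertible for all $M$. It contains the dualizable modules, and it is stable under finite colimits because $B$ is flat. By definition $B$ is $\C$-flat when the class contains the free modules on objects of $\C_0$. Both assertions follow from the description of finitely presented objects recalled in the preliminaries.
\end{pf}

\section{Gabriel Filters}

\begin{definition}
The \emph{Gabriel filter} of a flat algebra $B$ is the set $G_B$ of ideals $r$ such that $rB=B$, or equivalently such that $r\otimes B\to B$ is invertible. We denote by $\mathcal F_B$ the set of open subsets $D(q)$ with $q\in G_B$ of finite type. For a set $G$ of ideals, a module $M$ is \emph{$G$-closed} if $M\to[r,M]$ is invertible for all $r\in G$.
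\end{definition}

The set $G_B$ contains $A$ and is stable under products, so $\mathcal F_B$ is non-empty and stable under finite intersections. Every member of $G_B$ contains a member of finite type, because the unit ideal of $B$ is of finite type.

\begin{lemma}\label{recognition}
Let $(B_j)$ be a family of $\C$-flat algebras, and let $G$ be the set of ideals lying in every $G_{B_j}$. Let $u:M\to N$ be a morphism of $G$-closed modules such that every $u\otimes B_j$ is invertible. Then $u$ is invertible.
\end{lemma}
\begin{pf}
For $K$ finitely presented, $[K,u]$ satisfies the same hypotheses as $u$, by Lemma \ref{flat}. Moreover $\Hom(K,u)=\Hom(A,[K,u])$. So it suffices to prove that $\Hom(A,u)$ is bijective for every such $u$.

Let $x,y:A\to M$ satisfy $ux=uy$. Then $x\otimes B_j=y\otimes B_j$ for all $j$. By flatness the equalizer of $x$ and $y$ lies in $G$. As $M$ is $G$-closed, $x=y$. Applying this to the morphisms $[K,u]$ shows that $u$ is a monomorphism.

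Let $z:A\to N$. The pullback $r=A\times_NM$ is now an ideal, and it lies in $G$ by flatness. The projection $r\to M$ therefore extends to $x:A\to M$. The morphisms $ux$ and $z$ agree on $r$, so they are equal because $N$ is $G$-closed.
\end{pf}

\begin{proposition}\label{formal}
Let $A\to B$ be a formal Zariski open morphism. A module lies in $B\md$ if and only if it is $U$-local for every $U\in\mathcal F_B$.
\end{proposition}
\begin{pf}
The condition is necessary by Proposition \ref{local}.iv. Suppose that $M$ satisfies it. Then both $M$ and $M\otimes B$ are $G_B$-closed, by Proposition \ref{local}.iii. The morphism $M\to M\otimes B$ becomes invertible after tensoring with $B$, so it is invertible by Lemma \ref{recognition}.
\end{pf}

\section{Classification of Zariski Open Objects}

\subsection{Zariski Open Subobjects in Finitary Contexts}\label{sec-class}

\subsubsection{Affine Zariski Open Subobjects}
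\begin{theorem}\label{affine}
The map $U\mapsto\Spec A_U$ is a bijection from the affine open subsets of $\Lp(A)$ to the affine Zariski open subobjects of $\Spec A$. For an affine $U=D(q)$:
\begin{enumerate}
\item $L_U=-\otimes A_U$, and $A_U\md$ is the category of $U$-local modules;
\item $G_{A_U}=\{r : U\subset D(r)\}$;
\item a morphism of monoids $A\to R$ factors through $A_U$ if and only if $qR=R$.
\end{enumerate}
\end{theorem}
\begin{pf}
Let $U=D(q)$ be affine, with $q$ of finite type. The morphism $M\to M\otimes A_U$ is inverted by $L_U$, and its target is local (Proposition \ref{local}.ii and iv). It is therefore the reflection, which gives i. Taking $M=A_U$ shows that $A\to A_U$ is an epimorphism.

By Proposition \ref{local}.i, $A_U$ is flat. The morphism of Lemma \ref{flat} is a morphism between two reflections of $[K,M]$, so $A_U$ is $\C$-flat. Assertion ii is Proposition \ref{local}.iii. If $A\to R$ factors through $A_U$, then $qR=R$. Conversely, if $qR=R$, then $R$ is local and receives a morphism from $A_U$. This gives iii.

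We prove that $A_U$ is finitely presented. By iii, we must show that if $R=\colim R_i$ is a filtered colimit of algebras and $qR=R$, then $qR_i=R_i$ for some $i$. Filtered colimits preserve monomorphisms and strong epimorphisms, so $\colim qR_i=qR=R$. As $A$ is a finitely presented module, the unit $A\to R$ lifts to some $qR_i$. After increasing $i$, the composite $A\to qR_i\to R_i$ is the unit of $R_i$. Then $qR_i=R_i$.

So the map is well defined. It is injective by ii. To prove that it is surjective, let $A\to B$ be a Zariski open morphism, and form the filtered colimit of algebras
\[B':=\colim_{U\in\mathcal F_B}A_U.\]
For $U\in\mathcal F_B$, the terms indexed by subsets of $U$ are cofinal and $U$-local, so $B'$ is $U$-local. By Proposition \ref{formal}, $B'$ lies in $B\md$, and there is an algebra morphism $B\to B'$. As $B$ is finitely presented, there is an algebra morphism $B\to A_U$ for some $U=D(q)$ in $\mathcal F_B$. On the other hand $B$ is $U$-local, so there is an algebra morphism $A_U\to B$. The only algebra endomorphism of $B$, or of $A_U$, is the identity. Hence $B\simeq A_U$. Finally $U$ is affine because $q\in G_B$.
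\end{pf}

\subsubsection{Arbitrary Zariski Open Subobjects}
\begin{theorem}\label{cover}Covering theorem\\
Let $U$ and $(U_i)_{i\in I}$ be affine open subsets of $\Lp(A)$. The following are equivalent.
\begin{enumerate}
\item $U\subset\bigcup_iU_i$.
\item For some finite $J\subset I$, the functors $-\otimes A_{U_j}$, $j\in J$, are jointly conservative on $A_U\md$.
\item $\Spec A_U\subset\bigcup_i\Spec A_{U_i}$ in $\Ouv(\Spec A)$.
\end{enumerate}
\end{theorem}
\begin{pf}
Assume i, and choose a finite $J$ with $U\subset\bigcup_{j\in J}U_j$. Let $G$ be the set of ideals lying in $G_{A_{U_j}}$ for all $j\in J$. By Theorem \ref{affine}.ii, $U\subset D(r)$ for all $r\in G$. So $A_U$-modules are $G$-closed by Proposition \ref{local}.iii, and Lemma \ref{recognition} gives ii.

Assume ii. Write $U_j=D(q_j)$ and $r=\sum_{j\in J}q_j$. The morphism $r\otimes A_U\to A_U$ becomes invertible after tensoring with each $A_{U_j}$, so it is invertible. Hence $U\subset D(r)=\bigcup_{j\in J}U_j$, which gives i.

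Condition iii means that there is a covering $(A_U\to R_l)$, which we may take finite, such that each $A\to R_l$ factors through some $A_{U_{i(l)}}$. Then base change to $R_l$ factors through $-\otimes A_{U_{i(l)}}$, so ii holds. Conversely, under ii, the morphisms $A_U\to A_U\otimes A_{U_j}$ form such a covering.
\end{pf}

\begin{definition}
By Lemma \ref{stable}.i, the unions of affine open subsets form a topology on the set of prime ideals, the \emph{affine topology}. We denote by $Z(A)$ the $T_0$ space obtained from it by identifying two prime ideals when they lie in the same affine open subsets.
\end{definition}

\begin{theorem}\label{space}
The map $\bigcup U_i\mapsto\bigcup\Spec A_{U_i}$ is an isomorphism from the poset of unions of affine open subsets of $\Lp(A)$ to $\Ouv(\Spec A)$. The space $Z(A)$ is spectral, and its locale is $\Ouv(\Spec A)$.
\end{theorem}
\begin{pf}
By Theorem \ref{cover}, the map is well defined, and it preserves and reflects inclusions. It is surjective by Theorem \ref{affine}. The affine open subsets give a basis of $Z(A)$ consisting of quasi-compact sets, which contains $Z(A)$ and is stable under finite intersections. It remains to prove sobriety.

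Let $F$ be an irreducible closed set of the affine topology. It is the complement of some $D(r)$. Let $S$ be the set of ideals $q$ of finite type such that $D(q)$ is affine and meets $F$. It contains $A$, it is stable under products because $F$ is irreducible, and none of its members lies in $r$. Lemma \ref{krull}.i gives a prime $p\in F$ lying in every affine open subset which meets $F$. This is a generic point of $F$.
\end{pf}

\subsection{Contexts in which Points are Prime Ideals}
By Theorem \ref{space}, the two properties of the introduction can be restated as follows.
\begin{list}{$\triangleright$}{}
\item $\C$ has $(P)$ if, for every $A$, the affine open subsets form a basis of $\Lp(A)$.
\item $\C$ has $(P_0)$ if, for every $A$, the sets $D(f)$ with $f\in A_0$ form a basis of $\Lp(A)$.
\end{list}
For tensor categories, this form of $(P_0)$ is Hypothesis 1.3.1 of \cite{C}. For $k\in\C_0$, let $\m_k$ be the ideal of $\Sym(k)=\coprod_nk^{\otimes n}/S_n$ generated by $k$. It is of finite type.

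\begin{theorem}\label{criterion}
Let $\mathcal G\subset\C_0$ be a generating set.
\begin{enumerate}
\item $\C$ has $(P)$ if and only if $D(\m_k)$ is a union of affine open subsets for every $k\in\mathcal G$.
\item $\C$ has $(P_0)$ if and only if, for every $k\in\mathcal G$, there are $f_1,\dots,f_s\in\Hom(1,\m_k)$ and $n\geq1$ with $\m_k^n\subset(f_1)+\dots+(f_s)$.
\end{enumerate}
\end{theorem}
\begin{pf}
By Lemma \ref{krull}, the condition in ii says that $D(\m_k)$ is a union of sets $D(f)$ with $f\in\Sym(k)_0$. Indeed, if $D(f)\subset D(\m_k)$, then a power of $f$ lies in $\m_k$, and it defines the same open subset. So both conditions are necessary.

Conversely, let $r$ be an ideal of a commutative monoid $A$. As $\mathcal G$ is generating, $r$ is the sum of the ideals generated by the morphisms $k\to r$ with $k\in\mathcal G$. Such an ideal is $\m_kA$ for the induced morphism $\Sym(k)\to A$. So $D(r)$ is a union of sets $D(\m_k)_A$. The operation $U\mapsto U_A$ preserves unions, sets of the form $D(f)$, and affine open subsets (Lemma \ref{stable}.ii). So both conditions are sufficient.
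\end{pf}

\begin{corollary}\label{invertible}
Let $\mathcal D$ be a complete and cocomplete closed symmetric monoidal category whose unit is finitely presented. Assume that it has a generating set $\mathcal G$ of invertible objects. Then $\mathcal D$ is a finitary context in which the Zariski topologies of \cite{TV} and \cite{M} agree. For every commutative monoid $A$, the poset $\Ouv(\Spec A)$ is the locale of $\Lp(A)$, and the $\Spec A_f$, for $f:\ell\to A$ with $\ell\in\mathcal G$, form a basis. In particular $\mathcal D$ has $(P_0)$ if the unit generates.
\end{corollary}
\begin{pf}
Invertible objects are finitely presented. So $\mathcal D$ is locally finitely presentable, and its finitely presented objects are obtained from $\mathcal G$ by finite colimits. They are stable under $\otimes$, because $\otimes$ preserves colimits in each variable and a product of invertible objects is invertible. The topologies agree by Lemma \ref{flat}. As in the previous proof, the sets $D(f)$ form a basis of $\Lp(A)$. They are affine by Lemma \ref{stable}.iii, and Theorem \ref{space} concludes.
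\end{pf}

\subsection{Examples of Contexts}
Corollary \ref{invertible} applies to rings, semirings and monoids graded by an abelian group, and to supercommutative rings. We now treat contexts which need not be generated by invertible objects.

\subsubsection{Posets, Categories and Schemes}
\begin{proposition}
The cartesian categories of posets and of small categories have $(P_0)$, although they are not regular and their unit does not generate.
\end{proposition}
\begin{pf}
Both are generated by $k=\{x<y\}$. They are finitary contexts because $1$, $k$ and $k\times k$ are finitely presented. The four sides of the square $k\times k$ give a strong epimorphism onto it. Under $k\times k\to\Sym(k)$, each side lands in $(x)$ or in $(y)$. So $\m_k^2\subset(x)+(y)$, and Theorem \ref{criterion} applies.
\end{pf}

\begin{lemma}\label{rings}
Let $A$ be an ordinary commutative ring. An open subset $U$ of its prime spectrum is affine in the sense of Definition \ref{def-affine} if and only if it is an affine scheme.
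\end{lemma}
\begin{pf}
If $U$ is affine in our sense, then $A_U$ represents its functor of points, by Theorem \ref{affine}.iii. Conversely, the ring of an affine open subscheme $U$ is a finitely presented flat epimorphic $A$-algebra. By Theorem \ref{affine} it is $A_{U'}$ for an affine $U'$. Then $U$ and $U'$ have the same functor of points, so $U=U'$.
\end{pf}

\begin{proposition}
Let $X$ be a quasi-compact quasi-separated scheme. The finitary context of quasi-coherent sheaves on $X$ has $(P)$ if and only if the diagonal of $X$ is affine.
\end{proposition}
\begin{pf}
A commutative monoid $A$ defines a scheme $Y$ affine over $X$, and $A$-modules are quasi-coherent sheaves on $Y$. By Lemma \ref{krull}.ii, the open subsets of $\Lp(A)$ correspond to those of $Y$. For $K$ finitely presented, $[K,-]$ is the sheaf Hom. So the formation of $A_U$ and $qA_U$ commutes with restriction to affine open subschemes of $Y$. By Lemma \ref{rings}, $U$ is affine in our sense if and only if $U\to Y$ is an affine morphism.

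If the diagonal of $X$ is affine, so is that of $Y$, and every affine open subscheme of $Y$ has this property. Conversely, assume $(P)$ and take $Y=X$. The open subsets which have this property and lie in some affine open subscheme cover $X$. They are affine schemes and so are their pairwise intersections. Hence the diagonal is affine.
\end{pf}

\subsubsection{Representations of Supergroups}
\begin{lemma}\label{transfer}
Let $F:\C\to\mathcal D$ be a conservative symmetric monoidal functor between finitary contexts which preserves colimits and finite limits. Assume that dualizable objects generate $\C$. Let $q,r$ be ideals of a commutative monoid $A$ of $\C$, with $q$ of finite type. Then $D(q)\subset D(r)$ if and only if $D(Fq)\subset D(Fr)$, and $D(q)$ is affine if and only if $D(Fq)$ is.
\end{lemma}
\begin{pf}
The induced functor $A\md\to FA\md$ is a conservative, monoidal, left exact left adjoint. So it preserves images and products of ideals, and it reflects inclusions of ideals. Finitely presented modules $K$ are obtained from dualizable ones by finite colimits. Hence $FK$ is finitely presented and $F[K,M]=[FK,FM]$. Thus $F$ preserves presentations, and $F(A_{D(q)})=(FA)_{D(Fq)}$. The assertions follow from Lemma \ref{krull}.ii and Definition \ref{def-affine}.
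\end{pf}

Let $\Bbbk$ be an algebraically closed field, let $G$ be an algebraic supergroup over $\Bbbk$, and let $\C=\Ind\Rep(G,z)$, as in the appendix. Write $\Gb$ for the linear algebraic group $G_{\mathrm{red}}$.

\begin{lemma}\label{dictionary}
Let $A$ be a commutative monoid of $\C$ which is finitely generated as a superalgebra, and let $X$ be the affine $\Gb$-scheme with ring $A_{\mathrm{red}}$. For an ideal $q$ of $A$, let $X_q\subset X$ be the complement of its zero set. Then $D(q)\mapsto X_q$ is an isomorphism from the poset of open subsets of $\Lp(A)$ to the poset of $\Gb$-stable open subsets of $X$. The set $D(q)$ is affine if and only if the scheme $X_q$ is affine.
\end{lemma}
\begin{pf}
The ideals of $A$ in $\C$ are its $G$-stable ideals. As $A$ is noetherian, they are of finite type and the nilradical is nilpotent. So $D(q)\subset D(r)$ and $X_q\subset X_r$ both mean that $r$ contains a power of $q$.

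Let $Y\subset X$ be a reduced $\Gb$-stable closed subscheme, with ideal $J\subset A$. Let $q$ be the kernel of the morphism $A\to\mathcal O(G)\otimes A/J$ induced by the coaction. It is a $G$-stable ideal contained in $J$. The reduction of the target is $\mathcal O(\Gb\times Y)$, so $J$ maps into its nilradical. Hence $J^n\subset q$ for some $n$, and $X_q=X\setminus Y$.

For the last assertion, Lemma \ref{transfer} allows us to forget $G$, and to regard ordinary algebras as superalgebras. If $D(q)$ is affine, then so is $X_q$, by Lemmas \ref{stable}.ii and \ref{rings}. Conversely, assume that $X_q$ is affine. It is the reduction of the open subscheme $D(q^{\mathrm{ev}})$ of the spectrum of the even part $A^{\mathrm{ev}}$. A noetherian scheme with affine reduction is affine \cite[Ex.~III.3.1]{H}. By Lemma \ref{stable}.ii, $D(q^{\mathrm{ev}}A)$ is affine. This set is $D(q)$, because odd elements are nilpotent.
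\end{pf}

\begin{proposition}\label{groups}
\begin{enumerate}
\item $\C$ has $(P)$ if and only if the identity component $\Gb^\circ$ is a central torus of $\Gb$.
\item In characteristic zero, $\C$ has $(P_0)$ if and only if $G$ is a finite group.
\end{enumerate}
\end{proposition}
\begin{pf}
Choose a faithful $W\in\Rep(G,z)$, and put $V=W\otimes W$ and $E=V^{\mathrm{ev}}$. For $A=\Sym(V^\vee)$, the scheme $X$ of Lemma \ref{dictionary} is the vector space $E$. An element of $\Gb(\Bbbk)$ which is trivial on $E$ acts by a sign on $W^{\mathrm{ev}}$ and on $W^{\mathrm{odd}}$, so the action on $E$ has finite kernel. We first note:
\begin{itemize}
\item[$(*)$] If $H\subset\Gb$ is isomorphic to $\mathbb G_m$ or $\mathbb G_a$, there is $v\neq0$ in $E$ such that $f(v)=f(0)$ for every $H$-invariant polynomial $f$ on $E$.
\end{itemize}
For $\mathbb G_m$, take a weight vector of non-zero weight. For $\mathbb G_a$, take a vector $w$ which is not fixed, and let $t^dv$, with $d>0$, be the leading term of the polynomial $t\cdot w$. If $f$ is invariant and homogeneous of degree $n>0$, then $f(v)$ is the coefficient of $t^{nd}$ in the constant $f(t\cdot w)$, so $f(v)=0$. This proves $(*)$. Recall also that every infinite linear algebraic group over $\Bbbk$ contains such an $H$.

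i. Assume $(P)$. Let $N\subset\Gb$ be the reduced intersection of the kernels of all characters. Suppose that $N$ is infinite, and choose $H\subset N$ and $v$ as in $(*)$. By Lemma \ref{dictionary} there is a $\Gb$-stable affine open $U\subset E$ with $v\in U$ and $0\notin U$. The complement of a non-empty affine open subset of $E$ has pure codimension one. Its reduced equation $f$ is unique up to a scalar, so $\Gb$ acts on $f$ by a character. Thus $f$ is $H$-invariant and $f(v)\neq0=f(0)$, a contradiction.

So $N$ is finite. The commutator group $[\Gb,\Gb^\circ]$ is connected and lies in $N$, so it is trivial. Any subgroup $\mathbb G_a$ would also lie in $N$. Hence $\Gb^\circ$ is a central torus.

Conversely, assume that $\Gb^\circ$ is a central torus. By Theorem \ref{criterion} it is enough to treat finitely generated $A$. Let $U\subset X$ be a stable open subset and $x\in U$ a closed point. The ideal $J\subset\mathcal O(X)$ of $X\setminus U$ is the sum of its weight spaces $J_\chi$ under $\Gb^\circ$, and each of them is $\Gb$-stable by centrality. Choose $\chi$ such that $J_\chi$ does not vanish at $x$. Let $g_1,\dots,g_s$ represent $\Gb/\Gb^\circ$. Then $J_\chi$ vanishes at no $g_ix$. As $\Bbbk$ is infinite, some $h\in J_\chi$ is non-zero at every $g_ix$. The set $\bigcap_ig_i^{-1}\{h\neq0\}$ is a $\Gb$-stable affine neighbourhood of $x$ in $U$. By Lemma \ref{dictionary}, $(P)$ holds.

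ii. Assume $(P_0)$. By Theorem \ref{criterion}, for every $v\neq0$ in $E$ there is a $G$-invariant $f\in\Sym^n(V^\vee)$, for some $n>0$, with $f(v)\neq0$. By $(*)$, $\Gb$ is finite. In characteristic zero, the even part of the Lie superalgebra $\mathfrak g$ of $G$ is then zero.

Suppose that $\xi\in\mathfrak g$ is odd and non-zero. Then $[\xi,\xi]=0$, so $\xi$ acts with square zero. Choose a homogeneous $w\in W$ with $\xi w\neq0$. The vector $u=w\otimes\xi w$ is odd, and $v=\xi u=\xi w\otimes\xi w$ is a non-zero vector of $E$. Let $\theta,x$ be the coordinates dual to $u,v$ on their span, so that $\xi x=\pm\theta$. An invariant $f$ as above is even, so it restricts to $cx^n$ with $c\neq0$. But $\xi(cx^n)=\pm ncx^{n-1}\theta\neq0$, a contradiction. So $\mathfrak g=0$, and $G$ is a finite group.

Conversely, let $G$ be a finite group and $k\in\Rep(G,z)$. An even element $a$ of $\m_k$ is a root of $\prod_{g\in G}(t-ga)$, whose non-leading coefficients are invariant elements of $\m_k$. An odd element has square zero. As $\m_k$ is generated by finitely many even or odd elements, the condition of Theorem \ref{criterion}.ii holds.
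\end{pf}

\subsubsection{Tensor Categories}
Let now $\mathcal T$ be a tensor category over an algebraically closed field $\Bbbk$ of characteristic zero, and let $\C=\Ind\mathcal T$.

\begin{lemma}\label{bound}
Let $V\in\mathcal T$, and assume that $D(\m_V)$ is a union of $d$ affine open subsets. If $R$ is a non-zero commutative monoid and $R^m$ is a direct summand of the $R$-module $V\otimes R$, then $m\leq d$.
\end{lemma}
\begin{pf}
Put $S=R[x_1,\dots,x_m]$. The projection $V\otimes R\to R^m$ gives a morphism $\Sym(V)\to S$ with $\m_VS=(x_1)+\dots+(x_m)$. By Lemma \ref{stable}.ii, $\bigcup_jD(x_j)$ is a union of affine open subsets $U_1,\dots,U_d$ of $\Lp(S)$. With tensor products over $S$, consider the complexes
\[C=\bigotimes_{i=1}^d(S\to S_{U_i}),\qquad C'=\bigotimes_{j=1}^m(S\to S_{x_j}),\]
where $S$ is placed in degree $0$.

Let $N$ be an $S_{x_j}$-module. Each $C\otimes N\otimes S_{U_i}$ is contractible, because $S_{U_i}\to S_{U_i}\otimes S_{U_i}$ is invertible. The functors $-\otimes S_{U_i}$ are exact, and they are jointly conservative on $S_{x_j}$-modules by Theorem \ref{cover}. So $C\otimes N$ is acyclic. The terms of positive degree of $C'$ are finite sums of such modules $N$. Hence the projection $C\otimes C'\to C$ is a quasi-isomorphism. Exchanging the two families, so is $C\otimes C'\to C'$. Therefore
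\[H^m(C)\simeq H^m(C')=\bigoplus_{a_1,\dots,a_m>0}R\,x_1^{-a_1}\cdots x_m^{-a_m}\neq0.\]
As $C$ vanishes in degrees greater than $d$, we get $m\leq d$.
\end{pf}

\begin{proposition}\label{schur}
If $\C$ has $(P)$, every object $V$ of $\mathcal T$ is annihilated by a Schur functor.
\end{proposition}
\begin{pf}
The quasi-compact set $D(\m_V)$ is a finite union of affine open subsets. By Lemma \ref{bound}, there is a largest $m$ for which $V\otimes R\simeq R^m\oplus W$ with $R\neq0$. The $R$-module $W$ is dualizable. We show, following the method of \cite[\S2]{De}, that $\Sym_R^nW=0$ for some $n$.

Suppose not. The ideal of $\Sym_RW$ generated by $W$ is of finite type and not nilpotent. So its open subset is non-empty (Lemma \ref{krull}), and by $(P)$ it contains a non-empty affine open subset. Let $R'$ be the algebra of the latter. By Theorem \ref{affine}.ii, $R'\neq0$ and the canonical morphism $\epsilon:W':=W\otimes_RR'\to R'$ is an epimorphism.

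Its transpose $s:R'\to W'^\vee$ is an element of degree one of $\Sym_{R'}(W'^\vee)$. In characteristic zero, $s^n$ is identified with the symmetric tensor $s^{\otimes n}$, which is the transpose of $\epsilon^{\otimes n}\neq0$. So $s$ is not nilpotent, and $R''=\Sym_{R'}(W'^\vee)_s$ is not zero. The composite
\[R''\xrightarrow{\ s\ }W'^\vee\otimes_{R'}R''\longrightarrow R''\]
with the canonical morphism is multiplication by $s$, which is invertible. By duality $R''$ is a direct summand of $W\otimes_RR''$. This contradicts the choice of $m$.

Thus $\Sym_R^nW=0$ and $\Lambda_R^{m+1}(R^m)=0$. Let $\lambda$ be the rectangle with $m+1$ rows and $n$ columns. As recalled in the appendix, $S_\lambda(V)\otimes R=S_\lambda(R^m\oplus W)=0$. Since $R\neq0$, we get $S_\lambda(V)=0$.
\end{pf}

\begin{theorem}\label{tensor}
\begin{enumerate}
\item $\Ind\mathcal T$ has $(P)$ if and only if, for every $V\in\mathcal T$, the category $\langle V\rangle$ is equivalent to some $\Rep(G,z)$, where $G$ is an algebraic supergroup and $\Gb^\circ$ is a central torus of $\Gb$.
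\item $\Ind\mathcal T$ has $(P_0)$ if and only if, for every $V\in\mathcal T$, the category $\langle V\rangle$ is equivalent to some $\Rep(G,z)$ with $G$ a finite group.
\end{enumerate}
\end{theorem}
\begin{pf}
The inclusion $\Ind\langle V\rangle\to\Ind\mathcal T$ satisfies the hypotheses of Lemma \ref{transfer}. It is fully faithful, and its image is stable under subobjects. So for $k\in\langle V\rangle$, the monoid $\Sym(k)$ has the same underlying set, the same ideals and the same affine open subsets in both categories. By Theorem \ref{criterion}, $\Ind\mathcal T$ has $(P)$, or $(P_0)$, if and only if every $\Ind\langle V\rangle$ has it.

If $(P)$ holds, each $\langle V\rangle$ is of the form $\Rep(G,z)$ with $G$ algebraic, by Proposition \ref{schur} and Deligne's theorem. As $(P_0)$ implies $(P)$, both assertions now follow from Proposition \ref{groups}.
\end{pf}

For instance, $(P)$ holds for complexes of vector spaces, that is, for commutative differential graded algebras: here $G=\mathbb G_m\ltimes\mathbb G_a^{0|1}$. It fails for the representations of $\mathbb G_a$, of $O_2$ and of $SL_2$.

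\subsubsection{Counterexamples}
The first example shows that (d) cannot simply be deleted from Marty's theorem.

\begin{example}\label{sl2}
The category of rational representations of $SL_2(\mathbb C)$ is abelian and semisimple, and satisfies (a), (b) and (c). Let $A=\mathbb C[x,y]$ and $\m=(x,y)$. The ideals of $A$ are $0$ and the $\m^n$, $n\geq0$, so $\Lp(A)$ has the two points $0$ and $\m$. The punctured plane is not affine. By Lemma \ref{dictionary}, $Z(A)$ has a single point.
\end{example}

The second confirms Marty's remark \cite[\S1.4]{M} that enriched flatness is needed in general.

\begin{example}
Let $\C$ be the category of linear maps $W\to V$ of vector spaces, with the pushout product. It satisfies (a), (b) and (c). Its unit $1=(0\to\Bbbk)$ has only the ideals $0$ and $1$. Let $B=(\Bbbk\xrightarrow{\mathrm{id}}\Bbbk)$. Then $(W\to V)\otimes B=(V\xrightarrow{\mathrm{id}}V)$, so $1\to B$ is a flat epimorphism of commutative monoids. The object $B$ is finitely presented as a module, hence as an algebra. It is isomorphic neither to $0$ nor to $1$. So $\Spec B$ is Zariski open in the sense of \cite{TV}, and corresponds to no ideal.
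\end{example}

The third shows that the compactness of the unit cannot be removed from Corollary \ref{invertible}.

\begin{example}
In the category of sequences of vector spaces, with the termwise tensor product, the unit is a projective generator. Its ideals correspond to the subsets of $\mathbb N$, and $\Lp(1)$ is the discrete space $\mathbb N$. This space is not quasi-compact, whereas every Zariski covering of $\Spec 1$ has a finite subcovering.
\end{example}

\setcounter{secnumdepth}{-1}
\section{Appendix -- Tensor Categories}
We refer to \cite{De} for details. A \emph{tensor category} over $\Bbbk$ is an essentially small abelian $\Bbbk$-linear rigid symmetric monoidal category $\mathcal T$ with $\mathrm{End}(1)=\Bbbk$. Its ind-completion is a finitary context generated by dualizable objects. The tensor product is exact and the unit is simple \cite[1.17]{DM}. So if $R$ is a non-zero monoid of $\Ind\mathcal T$, then $X\otimes R=0$ implies $X=0$. We denote by $\langle V\rangle$ the smallest full subcategory containing $1$ and $V$ which is stable under finite sums, tensor products, duals and subquotients. These are the \emph{finitely generated} tensor subcategories.

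An \emph{algebraic supergroup} is an affine supergroup scheme $G$ of finite type. Let $z\in G(\Bbbk)$ satisfy $z^2=1$, and assume that conjugation by $z$ is the parity automorphism of $G$. Then $\Rep(G,z)$ is the tensor category of finite-dimensional super representations on which $z$ acts as the parity. In characteristic $2$ we take for $G$ an ordinary group scheme, and $z=1$. The category $\Rep(G,z)$ contains a faithful representation. Indeed, any super representation is the sum of an object of $\Rep(G,z)$ and the parity shift of another one.

In characteristic zero, the Schur functors $S_\lambda$ are defined on modules over any commutative monoid. They satisfy (\cite[\S1]{De})
\[S_\lambda(X\oplus Y)=\bigoplus_{\mu,\nu}\big(S_\mu(X)\otimes S_\nu(Y)\big)^{\oplus c^\lambda_{\mu\nu}},\]
and $S_\mu(X)=0$ implies $S_{\mu'}(X)=0$ for every $\mu'\supset\mu$. Let $\lambda$ be the rectangle with $m+1$ rows and $n$ columns. By the Littlewood--Richardson rule, $c^\lambda_{\mu\nu}\neq0$ forces $\mu_{m+1}+\nu_1=n$. Hence $\Lambda^{m+1}X=0$ and $\Sym^nY=0$ imply $S_\lambda(X\oplus Y)=0$.

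\begin{deligne}[Deligne, {\cite[0.6]{De}}]
A finitely generated tensor category over an algebraically closed field of characteristic zero is of the form $\Rep(G,z)$, for an affine supergroup scheme $G$, if and only if each of its objects is annihilated by a Schur functor.
\end{deligne}

One may take $G$ algebraic, by replacing it with an algebraic quotient through which the action on a generator factors.

\end{document}
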